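\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\begin{document}
\begin{titlepage}
\vspace{1in}
\begin{center}
{\large \bf A TWO PERCENT BOUND ON $g_5^Z$ INDEPENDENT OF\\
THE OTHER BOSONIC COUPLINGS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1in}
\begin{abstract}

Among the CP conserving bosonic couplings of the next-to-leading order
electroweak Lagrangian, only $g_5^Z$ has a one-loop effect on the $Z$
couplings to light fermions that cannot be absorbed into their
normalization and the effective mixing angle. We prove this, compute the
effect with its finite terms, and isolate it with the hadronic peak
cross section and ratios of $Z$ widths. For a new physics scale of 1~TeV
we find $-0.014<g_5^Z<0.018$ at $90\%$ confidence level, with all the
other bosonic couplings left free. This interval is almost four times
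narrower than the best existing one, which sets those couplings to zero.
Naturalness is assumed only for a single fermionic counterterm.

\end{abstract}
\end{titlepage}

The $Z$ pole measurements at LEP and SLC reached a precision of one part
in a thousand. Now that the top quark and Higgs boson masses are known,
the standard model predictions are more precise still, and the comparison
probes the gauge boson self-couplings through loops. Limits of this kind
have a familiar weakness. Many couplings feed the same few oblique
parameters \cite{oblique}, so that each one is bounded only if the others
do not cancel it. In this letter we show that one coupling is free of
this problem, and we use that fact to bound it.

The coupling is $g_5^Z$ \cite{hpzh}, the term in the $W^+W^-Z$ vertex that
violates C and P but conserves CP. Dawson and Valencia \cite{dv} computed
its logarithmic one-loop contribution to the $Z$ widths. They found
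$|g_5^Z|$ below about $10\%$, their narrowest $90\%$ c.l. interval being
$(-0.08,0.04)$, on the assumption that no other contribution of the same
order cancels it. Weaker limits have been obtained from rare meson
decays \cite{he,dv93} and from the $Z\to b\overline b$ width
\cite{eboli}. The direct measurements at LEP~II have errors of order
$0.1$, and later studies still take the limit from $Z$ physics as the
best available \cite{brivio}. Those studies project a sensitivity of a
few percent for the LHC with 300~fb$^{-1}$. We know of no LHC
measurement of $g_5^Z$.

We improve on Ref.~\cite{dv} in both the assumptions and the size of the
bound. We first complete the one-loop calculation. We then show that no
other bosonic coupling of the same order can imitate the result. Finally,
we construct two combinations of observables from which all those
couplings drop out.

We describe the symmetry breaking sector with the matrix
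$\Sigma=\exp(i\omega^a\tau^a/v)$, where $v=246$~GeV, and with
\beq
D_\mu\Sigma=\partial_\mu\Sigma+\frac i2 gW^a_\mu\tau^a\Sigma
-\frac i2 g'B_\mu\Sigma\tau_3,\qquad
W_{\mu\nu}=\frac12W^a_{\mu\nu}\tau^a .
\eeq
The bosonic operators through next-to-leading order (four derivatives)
are listed in Ref.~\cite{long}, and with a light Higgs boson in
Ref.~\cite{brivio}. The one that defines $g_5^Z$ is
\beq
{\cal L}_5=\frac{c_\theta^2\,g_5^Z}{g}\,\epsilon^{\alpha\beta\mu\nu}\,
{\rm Tr}\bigl(\tau_3\Sigma^\dagger D_\mu\Sigma\bigr)\,
{\rm Tr}\bigl(W_{\alpha\beta}D_\nu\Sigma\,\Sigma^\dagger\bigr),
\label{op}
\eeq
where $s_\theta$ and $c_\theta$ are the sine and cosine of the weak mixing
angle and $\epsilon^{0123}=-1$. If we write
$g_5^Z=4\hat\alpha M_Z^2/\Lambda^2$, new physics at a scale $\Lambda$
with no custodial symmetry is expected to give $\hat\alpha$ of order one
\cite{dv}. In unitary gauge Eq.~\ref{op} consists of a $W^+W^-Z\gamma$
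vertex and of
\beq
{\cal L}_{WWZ}=-\lambda\,\epsilon^{\mu\nu\rho\sigma}
\bigl(W^+_\mu\partial_\rho W^-_\nu+W^-_\mu\partial_\rho W^+_\nu\bigr)
Z_\sigma,\qquad \lambda=g\,c_\theta\,g_5^Z .
\label{wwz}
\eeq
For incoming $W$ momenta $k_1$ and $k_2$, with indices $\mu$ and $\nu$, the
Feynman rule is $\lambda\epsilon^{\mu\nu\rho\sigma}(k_1-k_2)_\rho$,
whichever of the two is the $W^+$. We normalize the fermion couplings as
\beq
{\cal L}=-\frac{g}{2c_\theta}Z_\mu\overline f\gamma^\mu
\bigl(L_fP_L+R_fP_R\bigr)f,\qquad
R_f=-2s_\theta^2Q_f,\quad L_f=T_3+R_f,
\eeq
with $P_{L,R}=(1\mp\gamma_5)/2$ and $T_3=\pm1$. We neglect all fermion
masses except $m_t$, as well as the mixing of the top quark with the
light generations.

A single diagram corrects the $Zf\overline f$ vertex at first order in
$g_5^Z$. A fermion of momentum $p$ turns into its doublet partner, of
momentum $\ell$ and mass $m$, and then back into a fermion of momentum
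$p'=p+q$. The two $W$ bosons meet the $Z$ at the vertex of Eq.~\ref{wwz}.
With $k_1=p-\ell$, $k_2=\ell-p'$ and $K=k_1-k_2$, the diagram is
\beq
i\Gamma^\sigma=\frac{ig^2\lambda}{2}\int\frac{d^n\ell}{(2\pi)^n}\,
\frac{(N_T^\sigma+N_L^\sigma)P_L}
{(\ell^2-m^2)(k_1^2-M_W^2)(k_2^2-M_W^2)},
\label{loop}
\eeq
\beq
N_T^\sigma=\epsilon^{\mu\nu\rho\sigma}K_\rho\,
\gamma_\nu\slashed{\ell}\gamma_\mu,\qquad
N_L^\sigma=\frac{\ell^2}{M_W^2}\,
\epsilon^{\mu\nu\rho\sigma}K_\mu\gamma_\nu q_\rho .
\eeq
Here $N_L$ collects the two terms with one factor $k_\mu k_\nu/M_W^2$ from
the propagators, simplified with the Dirac equation and
$K=2k_1+q=-2k_2-q$. The term with two such factors vanishes against the
epsilon tensor. We may replace $\ell^2$ by $m^2$ in $N_L$: the difference
cancels the fermion propagator and leaves an integral of $K_\mu$ that can
only be proportional to $q_\mu$.

We keep the epsilon tensor in four dimensions, let $\gamma_5$ anticommute
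along the fermion line, and use $\overline{\rm MS}$ subtraction. The
antisymmetrized product of three Dirac matrices satisfies
$\gamma^{\mu\nu\rho}P_L=i\epsilon^{\mu\nu\rho\sigma}\gamma_\sigma P_L$.
Between left-handed spinors this gives
\beq
N_T^\sigma=-2i\bigl[(\ell\cdot K)\gamma^\sigma-\ell^\sigma\slashed{K}\bigr],
\qquad
\epsilon^{\mu\nu\rho\sigma}(p+p')_\mu\gamma_\nu q_\rho=iq^2\gamma^\sigma,
\eeq
where the second relation follows from
$\overline u(p')\slashed{p}'\gamma^\sigma\slashed{p}\,u(p)=0$. We introduce
Feynman parameters, set $\ell=k+xp+yp'$, and average over the directions
of $k$. The denominator becomes $(k^2-D)^3$ and the numerator
$i(12k^2/n+q^2H)\gamma^\sigma$, with
\begin{align}
D&=(x+y)M_W^2+(1-x-y)m^2-xyq^2,\nonumber\\
H&=x+y-4xy+(1-x-y)\,m^2/M_W^2 .
\end{align}
The $k$ integral then yields $\delta R_f=0$ and
\beq
\delta L_f=\frac{\alpha}{4\pi}\frac{c_\theta^2}{s_\theta^2}\,g_5^Z\,F(m),
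\qquad
F(m)=\int_0^1\!dx\int_0^{1-x}\!\!dy
\left[6\log\frac{\mu^2}{D}-\frac{q^2H}{D}\right].
\label{dl}
\eeq

At the $Z$ pole we substitute $x=uw$, $y=u(1-w)$ and expand in
$z=M_Z^2/M_W^2=1.288$. For a massless partner we obtain
\begin{align}
F(0)&=6\log\frac{\mu}{M_W}+\frac32+
\sum_{j=1}^\infty\frac{2\,(j!)^2\,z^j}{j(j+1)(j+2)(2j+1)!}\nonumber\\
&=6\log\frac{\mu}{M_W}+1.577 .
\label{f0}
\end{align}
For the $b$ quark, with $x_t=m_t^2/M_W^2$,
\begin{align}
F(m_t)={}&6\log\frac{\mu}{M_W}+\frac32
-3\left[\frac{x_t}{1-x_t}+\frac{x_t^2\log x_t}{(1-x_t)^2}\right]\nonumber\\
&+z\left[\frac53\int_0^1\frac{u^3\,du}{u+(1-u)x_t}-\frac12\right]
+{\cal O}(z^2).
\label{ft}
\end{align}
For $m_t=172.6$~GeV the last three terms are $-3.65$, $-0.30$ and $-0.01$,
and $F(m_t)-F(0)=-4.03$.

Three results in the literature serve as checks. The logarithm in
Eq.~\ref{f0} is that of Ref.~\cite{dv}. The first bracket in Eq.~\ref{ft}
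reproduces the $q^2=0$ function found for rare decays \cite{he,dv93}.
Finally, $|\delta L_b-\delta L_d|=8.3\times10^{-3}\,|g_5^Z|$ agrees with
the $Z$ pole value of Ref.~\cite{eboli}.\footnote{The sign of $g_5^Z$ is
tied to the convention for the epsilon tensor. Our sign agrees with
Ref.~\cite{dv}; the comparisons with Refs.~\cite{dv93,eboli} hold after
$g_5^Z\to-g_5^Z$.}

The correction to muon decay follows from the same integral at $q=0$. One
of the internal bosons is now a $Z$, and $K=-2\ell$ is replaced by $\ell$.
After summing over the two places where the $Z$ can attach, the factor
$g^2/2$ is replaced by $g^2(L_\nu+L_e)/(2\sqrt2c_\theta)$, with
$L_\nu+L_e=2s_\theta^2$. The $We\nu$ and $W\mu\nu$ couplings are thus
multiplied by $1-\eta_W/2$, where
\beq
\eta_W=\frac{\alpha}{4\pi}\,g_5^Z
\left[6\log\frac{\mu}{M_W}+\frac92-\frac{3z\log z}{z-1}\right].
\label{etaw}
\eeq
The logarithm again agrees with Ref.~\cite{dv}. The self-energies have no
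term linear in $g_5^Z$, since one momentum and two indices cannot saturate
an epsilon tensor.

We now switch on all the other couplings. Let the light fermions have only
their gauge interactions. Let the bosonic Lagrangian be the most general
CP conserving one through next-to-leading order, with arbitrary Higgs
boson couplings. As in Ref.~\cite{dv}, we drop the product of a standard
model radiative correction with a new physics shift in a mass or gauge
coupling. We claim that {\it through one loop the $Z$ pole couplings
differ from their standard model values by
\beq
\delta L_f=A\,T_3+B\,Q_f+\Delta+C\,\delta_{fb},\qquad
\delta R_f=B\,Q_f,
\label{general}
\eeq
where $A$, $B$, $C$ and $\Delta$ do not depend on $f$, and $g_5^Z$ is the
only bosonic coupling that contributes to $\Delta$.}

To prove this we use unitary gauge and canonically normalized mass
eigenstates. The contributions to $Z\to f\overline f$ are of three kinds.

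The first kind comprises the tree diagram, the gauge boson self-energies,
and all changes in the relation of the Lagrangian parameters to $\alpha$,
$G_F$ and $M_Z$. Here the fermion line meets a single neutral gauge boson.
It does so through the currents $T_3P_L$ and $Q_f$, so only $A$ and $B$
are generated. Four-gauge-boson couplings can enter at one loop only in
this way. The same holds for Higgs couplings, because the Higgs boson does
not attach to a massless fermion.

In the second kind a gauge boson is emitted and reabsorbed by the fermion
line. The divergences cancel between the vertex and the wave function
factors, except for a term from $W$ exchange. That term is proportional to
the difference $2c_\theta^2T_3$ between the couplings of $f$ and its
partner, and belongs to $A$. The finite remainder contains no bosonic
vertex and is part of the standard model prediction.

In the third kind two gauge bosons from the fermion line meet the $Z$ at a
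three-point vertex. At next-to-leading order such a vertex has one
derivative. For three neutral bosons, electromagnetic gauge invariance
allows only $Z^\mu Z_\mu\,\partial\cdot Z$, which violates CP. The vertex
is therefore $W^+W^-Z$, and the diagram is proportional to
$\gamma^\sigma P_L$. The diagrams for $T_3=+1$ and $T_3=-1$ differ only by
the interchange $W^+\leftrightarrow W^-$ at this vertex. Hence the part of
the vertex that is odd under the interchange contributes to $A$, and the
even part contributes to $\Delta$. Since the $Z$ is odd under C, the even
part violates C. It must then violate P and contain an epsilon tensor. The
two candidates are $\epsilon^{\mu\nu\rho\sigma}(k_1\pm k_2)_\rho$, and only
the one with the minus sign is even under
$(\mu,k_1)\leftrightarrow(\nu,k_2)$. This is Eq.~\ref{wwz}.

The top quark mass enters the last two kinds only for an external
left-handed $b$ quark, and defines $C$. This completes the proof. A
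special case was noticed in Ref.~\cite{dv95}, where the divergences
produced by four custodially symmetric operators were found by explicit
calculation to be removable by two oblique counterterms when $m_t=0$.

The divergence of $\Delta$ requires one counterterm, $\Delta_0$. It is a
local coupling of the $Z$ to $\sum_f\overline f_L\gamma^\mu f_L$, of the
type considered in Ref.~\cite{pz}. Like Ref.~\cite{dv}, we assume that it
does not cancel the loop, and we take it to vanish at $\mu=\Lambda$. This
is natural when the new particles couple only to bosons, because by the
argument above they cannot produce $\Delta_0$ without an electroweak loop.
With $\alpha=1/128.9$, $s_\theta^2=0.2315$ and $M_W=80.36$~GeV,
Eqs.~\ref{dl} and \ref{f0} give
\beq
\Delta=0.01230\,g_5^Z\left[\log\frac{\Lambda}{M_W}+0.263\right]
=0.0342\,g_5^Z\quad\hbox{for }\Lambda=1~{\rm TeV}.
\label{delta}
\eeq

To extract $\Delta$ from the data we trade $A$, $B$ and $C$ for three
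equally arbitrary parameters $r$, $\xi$ and $\beta$:
\beq
A=\frac r2+\Delta,\qquad B=-s_\theta^2\,r-2\xi,\qquad
\beta=\frac{2L_b\,C}{L_b^2+R_b^2}.
\eeq
Eq.~\ref{general} then says that all couplings are rescaled by $1+r/2$,
that $s_\theta^2$ is shifted by $\xi$, and that $L_f$ receives the extra
term $(1+T_3)\Delta$. The extra term is absent for charged leptons, so
$\xi$ is the shift in the effective mixing angle $s^2_{\rm eff}$ measured
by the asymmetries.\footnote{The quark asymmetries that enter the LEP and
SLC average also depend on $\Delta$ and $\beta$. For example, the charm
asymmetry measures $\xi-0.05\Delta$ and the bottom asymmetry
$\xi-0.001\beta$. We neglect these terms.} The partial widths change by
\beq
\frac{\delta\Gamma_f}{\Gamma_f}=r+
\frac{2(1+T_3)L_f\,\Delta-4Q_f(L_f+R_f)\,\xi}{L_f^2+R_f^2}
+\beta\,\delta_{fb}.
\label{width}
\eeq
The fraction on the right equals $4\Delta$ for neutrinos, $-0.589\xi$ for
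charged leptons, $4.824\Delta-1.780\xi$ for up-type quarks and
$-1.247\xi$ for down-type quarks.

The parameter $r$ cancels in the ratios $R_h=\Gamma_h/\Gamma_\ell$ and
$R_{bh}=\Gamma_b/\Gamma_h$, where $\Gamma_h$ is the hadronic width. It also
cancels in the peak cross section
$\sigma_h=12\pi\Gamma_\ell\Gamma_h/(M_Z^2\Gamma_Z^2)$, which was not used
in Ref.~\cite{dv}. The use of such ratios to separate vertex corrections
from oblique ones is familiar from studies of the $Zb\overline b$
coupling \cite{tgr}. In the standard model the $u$ and $c$ quarks make up
$0.3444$ of $\Gamma_h$ and the $b$ quark $0.2159$. The hadronic, invisible
and charged lepton branching ratios are $0.698$, $0.201$ and $0.101$.
Let $y_\sigma$, $y_h$ and $y_b$ be the fractional shifts in $\sigma_h$,
$R_h$ and $R_{bh}$, and let $y_s$ be the absolute shift in
$s^2_{\rm eff}$. Then
\begin{align}
y_\sigma&=-2.266\,\Delta+0.097\,\xi-0.0855\,\beta,\nonumber\\
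y_h&=\phantom{-}1.661\,\Delta-0.842\,\xi+0.2159\,\beta,\nonumber\\
y_b&=-1.661\,\Delta+0.184\,\xi+0.7841\,\beta,\nonumber\\
y_s&=\xi .
\label{ys}
\end{align}
Eliminating $\xi$ and $\beta$ leaves two combinations that measure $\Delta$
alone:
\begin{align}
X_1&\equiv y_\sigma+0.109\,y_b-0.117\,y_s=-2.447\,\Delta,\nonumber\\
X_2&\equiv y_h-0.275\,y_b+0.893\,y_s=\phantom{-}2.119\,\Delta .
\label{xs}
\end{align}
The total width serves only to determine $r$.

\begin{table}[htb]
\centering
\caption[]{Input to the fit. The errors in the last column combine
experiment and theory in quadrature.}
\medskip
\begin{tabular}{|c|c|c|c|} \hline
Observable & Experiment \cite{lep,jj,gfitter} & SM prediction \cite{hepfit}
& $10^4\,y$ \\ \hline
$\sigma_h$ (nb) & $41.480\pm0.033$ & $41.4929\pm0.0081$ & $-3.11\pm8.19$\\
$R_h$ & $20.767\pm0.025$ & $20.7464\pm0.0086$ & $9.93\pm12.74$\\
$R_{bh}$ & $0.21629\pm0.00066$ & $0.21588\pm0.00010$ & $19.0\pm30.9$\\
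$s^2_{\rm eff}$ & $0.23150\pm0.00016$ & $0.231534\pm0.000062$
& $-0.34\pm1.72$\\ \hline
\end{tabular}
\label{t:data}
\end{table}

Table~\ref{t:data} lists the final LEP and SLC results \cite{lep} as
compiled in Ref.~\cite{gfitter}, with the revised LEP luminosity of
Ref.~\cite{jj}. The predictions \cite{hepfit} are computed from the
measured standard model parameters, with $\alpha_s=0.1177\pm0.0010$, and
are not fitted to these observables. The measurements of $\sigma_h$ and
$R_h$ have a correlation of $0.20$ \cite{jj}. The error in $\alpha_s$ moves
their predictions in opposite directions, by $0.0049$~nb and $0.0062$.
Together these give
${\rm cov}(y_\sigma,y_h)=(19.2-3.5)\times10^{-8}$, and we neglect other
correlations. The values of $X=(X_1,X_2)$ and their covariance matrix are
then
\beq
X=\begin{pmatrix}-1.0\\ \phantom{-}4.4\end{pmatrix}\times10^{-4},\qquad
V=\begin{pmatrix}78.5&-13.4\\-13.4&237\end{pmatrix}\times10^{-8}.
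\eeq
With $a=(-2.447,\,2.119)$, the least squares estimate of $\Delta$ is
$a^TV^{-1}X/a^TV^{-1}a=-0.338X_1+0.082X_2$, and its variance is
$1/a^TV^{-1}a$. We find
\beq
\Delta=(0.70\pm3.36)\times10^{-4}.
\label{fit}
\eeq
Omitting the experimental correlation would increase the error by $4\%$.
Combining Eqs.~\ref{delta} and \ref{fit} at $\Lambda=1$~TeV, the scale used
in Ref.~\cite{dv}, we arrive at our main result:
\beq
-0.014<g_5^Z<0.018\qquad(90\%~{\rm c.l.}),
\label{main}
\eeq
whatever the values of the other bosonic couplings. Equivalently,
$-0.42<\hat\alpha<0.55$, so the data now exclude $|\hat\alpha|=1$ at this
scale.

The dependence on the treatment of the logarithm is mild. The limits in
Eq.~\ref{main} are multiplied by $1.33$ for $\Lambda=0.5$~TeV and by $0.72$
for $\Lambda=3$~TeV. A change of subtraction scheme amounts to a
rescaling of $\Lambda$. If we keep only the logarithm, exactly as in
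Ref.~\cite{dv}, the interval is $(-0.016,0.020)$.

We can also follow Ref.~\cite{dv} in taking $g_5^Z$ to be the only new
coupling. Then $G_F$ is reduced by the factor $1-\eta_W$ of
Eq.~\ref{etaw}, and at fixed $\alpha$, $G_F$ and $M_Z$ we have, for
$\mu=1$~TeV,
\begin{align}
r&=\eta_W-2\Delta,\qquad \beta=0.0189\,g_5^Z,\nonumber\\
\xi&=s_\theta^2\Delta-\frac{s_\theta^2c_\theta^2}
{c_\theta^2-s_\theta^2}\,\eta_W=0.0046\,g_5^Z .
\end{align}
Eq.~\ref{ys} becomes
$(y_\sigma,y_h,y_b,y_s)=(-0.0787,\,0.0571,\,-0.0412,\,0.0046)\,g_5^Z$, and
a fit to Table~\ref{t:data} gives the second line of Table~\ref{t:res}.
Freeing all the other bosonic couplings thus increases the error by only
$15\%$.

In the opposite direction, we can leave $\alpha_s$ and every $Z$ coupling
to quarks free as well. The ratio of the invisible and leptonic widths is
usually quoted as a number of neutrinos, $N_\nu=2.9963\pm0.0074$
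\cite{jj}. Eq.~\ref{width} gives $N_\nu/3-1=4\Delta+0.589\xi$, and the
lepton asymmetries make the $\xi$ term negligible. Hence
$\Delta=(-3.1\pm6.2)\times10^{-4}$, which gives the last line of
Table~\ref{t:res}.

\begin{table}[htb]
\centering
\caption[]{Limits on $g_5^Z$ for $\Lambda=1$~TeV.}
\medskip
\begin{tabular}{|l|c|c|} \hline
Other free couplings & $g_5^Z$ & $90\%$ c.l. interval\\ \hline
None (Ref.~\cite{dv}) & & $(-0.08,\ 0.04)$\\ \hline
None & $0.0054\pm0.0085$ & $(-0.009,\ 0.019)$\\
All bosonic & $0.0020\pm0.0098$ & $(-0.014,\ 0.018)$\\
All bosonic and all $Zq\overline q$ & $-0.009\pm0.018$
& $(-0.039,\ 0.021)$\\ \hline
\end{tabular}
\label{t:res}
\end{table}

Our three intervals are narrower than the best one of Ref.~\cite{dv} by
factors of $4.3$, $3.7$ and $2.0$.\footnote{This comparison is
conservative. The interval $(-0.08,0.04)$ is quoted in Ref.~\cite{dv} for
the invisible width. From the formula and data given there,
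$0.072\,g_5^Z=-0.0042\pm0.0072$, we obtain $(-0.22,0.11)$ instead. We do
reproduce the other three entries of that table, of which the narrowest is
$(-0.10,0.05)$.} The numerical gain comes from the use of $\sigma_h$ and
from the smaller experimental and theoretical errors. The independence
from the other couplings comes from Eq.~\ref{general}.

A cancellation against $\Delta_0$ remains possible, but unitarity limits
how large a coupling it could hide. It was observed in Ref.~\cite{dv93}
that the amplitude for a photon and three longitudinal bosons grows rapidly
with energy. To find all such amplitudes we write
$\Sigma^\dagger\partial_\mu\Sigma=i\theta^a_{+\mu}\tau^a$ and
$\partial_\mu\Sigma\,\Sigma^\dagger=i\theta^a_{-\mu}\tau^a$, where
$\theta^a_{\pm\mu}=\partial_\mu\omega^a/v\pm
\epsilon^{abc}\omega^b\partial_\mu\omega^c/v^2+\dots$. The part of
Eq.~\ref{op} linear in the gauge fields is
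$-(4c_\theta^2g_5^Z/g)\,\epsilon^{\alpha\beta\mu\nu}
\partial_\alpha W^a_\beta\,\theta^3_{+\mu}\theta^a_{-\nu}$. After an
integration by parts its expansion begins with
\beq
-G\,\epsilon^{\mu\nu\rho\sigma}W^3_\mu\,\partial_\nu\omega^1
\partial_\rho\omega^2\partial_\sigma\omega^3,\qquad
G=\frac{16c_\theta^2\,g_5^Z}{gv^3}.
\eeq
The photon component of this vertex reproduces the cross section of
Ref.~\cite{dv93}. At center of mass energy $E\gg M_W$ and scattering angle
$\vartheta$, the amplitude for $\omega^1\omega^2\to W^3\omega^3$ has
magnitude $|G|E^3\sin\vartheta/(4\sqrt2)$ for each transverse helicity. It
is a pure $J=1$ wave, with $|a_\pm|=|G|E^3/(192\pi)$. Unitarity requires
$|a_+|^2+|a_-|^2\le1/4$, and any interference with parity conserving
interactions cancels in this sum. If the tree amplitude is valid up to the
energy $E$, then
\beq
|g_5^Z|\le\frac{3\sqrt2\,\pi\,g\,v^3}{c_\theta^2\,E^3}
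=0.17\left(\frac{1~{\rm TeV}}{E}\right)^3 .
\eeq
For any value of $\Delta_0$, a coupling $|g_5^Z|>0.018$ therefore requires
new states or strong interactions below about $2.1$~TeV.

To summarize, $g_5^Z$ leaves a mark on the $Z$ couplings that no other
CP conserving bosonic coupling of the same order can reproduce or cancel
at one loop. The $Z$ pole data consequently require $|g_5^Z|<0.02$ at
$90\%$ c.l. for $\Lambda\ge1$~TeV, with the oblique parameters and all the
other gauge boson and Higgs couplings of that order left free. The bound
is still an indirect one. It neglects two-loop vertex corrections and
operators of higher order, and it assumes that the one counterterm
$\Delta_0$ is not tuned against the loop. Without these assumptions,
Eq.~\ref{fit} stands as a limit on the sum of all contributions to
$\Delta$.

\begin{thebibliography}{99}

\bibitem{oblique} M.~Peskin and T.~Takeuchi, Phys. Rev. Lett. {\bf 65}
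(1990) 964; G.~Altarelli, R.~Barbieri and F.~Caravaglios, Nucl. Phys.
{\bf B405} (1993) 3.

\bibitem{hpzh} K.~Hagiwara, R.~Peccei, D.~Zeppenfeld and K.~Hikasa,
Nucl. Phys. {\bf B282} (1987) 253.

\bibitem{dv} S.~Dawson and G.~Valencia, ``Bounds on $g_5^Z$ from Precision
LEP Measurements,'' hep-ph/9406324 (version dated October 1994).

\bibitem{he} X.-G.~He, Phys. Lett. {\bf B319} (1993) 327.

\bibitem{dv93} S.~Dawson and G.~Valencia, Phys. Rev. {\bf D49} (1994) 2188,
hep-ph/9308248.

\bibitem{eboli} O.~\'Eboli, S.~Lietti, M.~C.~Gonzalez-Garcia and S.~Novaes,
Phys. Lett. {\bf B339} (1994) 119; O.~\'Eboli, M.~C.~Gonzalez-Garcia and
S.~Novaes, hep-ph/9811388.

\bibitem{brivio} I.~Brivio {\it et al.}, JHEP {\bf 03} (2014) 024,
arXiv:1311.1823. See also ``Higgs physics beyond the SM: the non-linear EFT
approach,'' arXiv:1505.00637.

\bibitem{long} A.~Longhitano, Nucl. Phys. {\bf B188} (1981) 118;
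T.~Appelquist and G.-H.~Wu, Phys. Rev. {\bf D48} (1993) 3235.

\bibitem{dv95} S.~Dawson and G.~Valencia, Nucl. Phys. {\bf B439} (1995) 3,
hep-ph/9410364.

\bibitem{pz} R.~Peccei and X.~Zhang, Nucl. Phys. {\bf B337} (1990) 269.

\bibitem{tgr} T.~Takeuchi, A.~Grant and J.~Rosner, hep-ph/9409211.

\bibitem{lep} S.~Schael {\it et al.} (ALEPH, DELPHI, L3, OPAL and SLD
Collaborations), Phys. Rept. {\bf 427} (2006) 257.

\bibitem{jj} P.~Janot and S.~Jadach, Phys. Lett. {\bf B803} (2020) 135319,
arXiv:1912.02067.

\bibitem{gfitter} Y.~Fischer {\it et al.} (Gfitter Group),
arXiv:2607.09861.

\bibitem{hepfit} J.~de~Blas {\it et al.}, Phys. Rev. {\bf D106} (2022)
033003, arXiv:2112.07274, Tables III and IV (``full prediction'').

\end{thebibliography}
\end{document}
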